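\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pc}{\chi_\rho}
\newcommand{\bx}{\mathbin{\square}}

\begin{document}

\title[Packing colorings of cylindrical grids]{The Packing Chromatic Number of Infinitely Many Distance Graphs and Cylindrical Grids is 15}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Subercaseaux and Heule proved that the packing chromatic number of the infinite square grid is 15. We show that 15 colors are still enough after the grid is rolled up along a vector $(p,q)$, provided that $p+q$ is a large multiple of 4 and $p-q$ is a multiple of 3. Without the second condition 16 colors are enough, and without either condition 28 are. In particular, the distance graph $D(1,t)$ has packing chromatic number 15 or 16 for every large odd $t$, and exactly 15 if also $t\equiv\pm5\pmod{12}$; the previous upper bound was 30. The main tool is a family of optimal colorings of the grid built from interchangeable strips of two widths. All of our upper bounds can be checked by hand.
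\end{abstract}
\maketitle

\section{Introduction}

Packing colorings were introduced by Goddard et al.~\cite{Goddard} as a model for frequency assignment, and infinite grids have been among their most studied examples~\cite{Survey}. The case of the square grid $\Z^2$ was settled with SAT solvers: Martin et al.~\cite{Martin} found a coloring with 15 colors, and Subercaseaux and Heule~\cite{SH} proved that 14 are too few. This article shows that 15 remains the answer for a large family of quotients of the grid. We first recall the definitions.

\begin{definition}
A \emph{packing $k$-coloring} of a graph $G$ assigns a color in $\{1,\dots,k\}$ to each vertex so that distinct vertices of color $c$ are at distance more than $c$. The least $k$ for which one exists is the \emph{packing chromatic number} $\pc(G)$.
\end{definition}

\begin{definition}
For a nonzero $(p,q)\in\Z^2$, the \emph{cylinder} $Z_{p,q}$ is obtained from the square grid by identifying vertices that differ by a multiple of $(p,q)$.
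\end{definition}

\begin{example}\label{ex:cyl}
The cylinder $Z_{m,0}$ is the Cartesian product $C_m\bx\Z$. For coprime $0<k<t$, the \emph{distance graph} $D(k,t)$ has vertex set $\Z$, with two integers adjacent when they differ by $k$ or $t$. The map $(x,y)\mapsto kx+ty$ shows that $D(k,t)\cong Z_{t,-k}$, and a reflection gives $D(k,t)\cong Z_{t,k}$ as well.
\end{example}

Coloring a long cylinder amounts to coloring the grid with a prescribed period, which is a stronger requirement. The coloring of Martin et al.\ is a $72\times72$ table, so it handles the case in which 72 divides both $p$ and $q$. Distance graphs, where $p$ and $q$ are coprime, lie at the opposite extreme. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $p,q$ be integers, of any signs, with $p+q\ge700$. Then $\pc(Z_{p,q})\ge15$, and
\begin{enumerate}
\item[(a)] $\pc(Z_{p,q})=15$ if $4\mid p+q$ and $3\mid p-q$;
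\item[(b)] $\pc(Z_{p,q})\le16$ if $4\mid p+q$;
\item[(c)] $\pc(Z_{p,q})\le21$ if $2\mid p+q$;
\item[(d)] $\pc(Z_{p,q})\le28$ in all cases.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $0<k<t$ be coprime with $t\ge700$, and let $m\ge700$.
\begin{enumerate}
\item[(i)] We have $15\le\pc(D(k,t))\le28$. If $k$ and $t$ are odd, then $\pc(D(k,t))\le21$.
\item[(ii)] If $k$ and $t$ are odd and $t-k\ge700$, then $\pc(D(k,t))\in\{15,16\}$. If also $t\equiv\pm5k\pmod{12}$, then $\pc(D(k,t))=15$.
\item[(iii)] If $12\mid m$, then $\pc(C_m\bx\Z)=15$. If $24\mid m$, then $\pc(C_m\bx C_m)=15$.
\end{enumerate}
\end{corollary}

The simplest of our colorings also strengthens the upper bound for the grid itself.

\begin{theorem}\label{thm:grid}
The grid $\Z^2$ has a partition into 15 classes whose minimum distances are at least
\[
2,\ 4,4,\ 6,6,\ 8,8,\ 12,12,12,12,\ 16,16,16,16.
\]
The partition is invariant under $(24,-24)$ and $(18,18)$, so it has a fundamental domain of $864$ vertices, compared with $5184$ for a $72\times72$ table.
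\end{theorem}

The lower bound in Theorem~\ref{thm:main} is inherited from~\cite{SH}, and our contribution is the upper bounds. To our knowledge, the best earlier ones for large distance graphs are those of Ekstein, Holub and Togni~\cite{EHT}: 30 if $k,t$ are odd and $t\ge825$, and 56 if one of them is even and $t\ge923$. Table~\ref{tab:history} shows the history for $k=1$. Short cylinders behave differently; for instance, $\pc(D(3,5))=13$~\cite{EHT} and $\pc(D(1,8))\ge18$~\cite{Zhang}. We do not determine the exact value in cases (b)--(d), and we return to this in Section~\ref{sec:concl}.

\begin{table}[ht]
\centering
\caption{Bounds on $\pc(D(1,t))$ for large $t$.}\label{tab:history}
\small
\begin{tabular}{lcccc}
\toprule
 & Lower & \multicolumn{3}{c}{Upper bound}\\
Citation & bound & $t\equiv\pm5\ (12)$ & other odd $t$ & even $t$\\
\midrule
Togni~\cite{Togni} & -- & 40 & 40 & 81\\
Ekstein, Holub and Lidick\'y~\cite{EHL} & 12 & 35 & 35 & 56\\
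Ekstein, Holub and Togni~\cite{EHT} & 12 & 30 & 30 & 56\\
Subercaseaux and Heule~\cite{SH} & 15 & -- & -- & --\\
\textbf{This article} & 15 & \textbf{15} & \textbf{16} & \textbf{28}\\
\bottomrule
\end{tabular}
\end{table}

\section{Background}

\subsection{\bf Lifting.}
The only computer-assisted result that we use is the main theorem of~\cite{SH}, in the form that \emph{$\Z^2$ has no packing $14$-coloring}. The next lemma, proved in the appendix, lets us work in the grid throughout.

\begin{lemma}\label{lem:lift}
Let $\Lambda$ be a subgroup of $\Z^2$ whose nonzero elements have $\ell_1$-norm at least $15$. Then $\pc(\Z^2/\Lambda)\ge15$. If $\Z^2$ has a $\Lambda$-invariant packing $k$-coloring, then $\pc(\Z^2/\Lambda)\le k$.
\end{lemma}

\subsection{\bf Diagonal Coordinates.}
We give color 1 to the vertices $(x,y)$ with $x+y$ odd, and call the other vertices \emph{cells}. Each cell can be written uniquely as
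\[
[X,Y]:=(X+Y,\;Y-X),\qquad X,Y\in\Z,
\]
and we say that it lies in \emph{column} $X$ and \emph{row} $Y$. In these coordinates,
\[
d([X,Y],[X',Y'])=2\max\{|X-X'|,|Y-Y'|\}.
\]
A set of cells is \emph{$r$-separated} if any two of its cells differ by at least $r$ in some coordinate. Thus a set of cells may receive color $c\ge2$ exactly when it is $(\lfloor c/2\rfloor+1)$-separated. If $p+q$ is even, then
\begin{equation}\label{eq:ab}
(p,q)=[a,b]\qquad\text{with}\qquad a=\frac{p-q}{2},\quad b=\frac{p+q}{2}.
\end{equation}

\subsection{\bf Earlier Colorings.}
Soukal and Holub~\cite{Soukal} found a periodic 17-coloring of the grid. Martin et al.~\cite{Martin} kept its colors $1,\dots,5$ and had a SAT solver complete them to a 15-coloring. The \emph{long block} below is modeled on their table, read along its diagonals and made regular.

The bounds in~\cite{EHL,EHT} come from cutting the Soukal--Holub coloring into strips, adjusting the period by inserting lines between them, and coloring those lines with the help of large new colors. We use such seams for parts (c) and (d) of Theorem~\ref{thm:main}. What is new is a way to adjust the period without any new color.

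\section{Construction}\label{sec:construction}

Our colorings are stacks of horizontal strips, which we call \emph{blocks}. There are four ingredients.
\begin{enumerate}
\item A \emph{long block} has nine rows. Repeating it colors the grid.
\item A \emph{short block} has eight rows and uses the same colors. Mixing the two heights lets us control the vertical period.
\item A \emph{swap} changes the order in which colors $8,\dots,11$ are used. It is needed when $a$ is odd.
\item A \emph{shift} moves color 4 or 5 to new columns, at the price of color 16. It is needed when $3\nmid a$.
\end{enumerate}

Every block has an input state and an output state. A \emph{state} is a triple $(s,\lambda,\mathbf c)$ consisting of a \emph{phase} $s\in\Z/4\Z$, a \emph{pattern} $\lambda$, which is a bijection $\Z/3\Z\to\{4,5,\ast\}$, and a \emph{queue} $\mathbf c=(c_0,c_1,c_2,c_3)$, which is an ordering of $8,9,10,11$. Below, $(s,\lambda,\mathbf c)$ is the input state, and the rows of a block are numbered from $0$.

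\subsection{Long Blocks}
Table~\ref{tab:blocks} divides each row into \emph{thread}, \emph{filler} and \emph{light} cells according to $X\bmod4$, and it groups the rows into \emph{rounds}. The cells are colored as follows.
\begin{itemize}
\item A filler cell gets the color in the table. An entry $12/13$ or $14/15$ means that the two colors alternate along the filler cells of that row, in either of the two possible ways.
\item A thread cell in column $X$ gets color $\lambda(X)$ if this is 4 or 5. If $\lambda(X)=\ast$ and the cell is in round $j$, it gets color $c_{j\bmod4}$.
\item The light cells are left uncolored for now. In each row they are all the cells in the columns of one parity, so colors 2 and 3 can be given to them in alternate rows.
\end{itemize}
The output state of a long block is $(s,\lambda,(c_2,c_3,c_0,c_1))$.

\begin{table}[ht]
\centering
\caption{The blocks. Thread and filler cells are given by their columns modulo 4, and all other cells are light.}\label{tab:blocks}
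\begin{tabular}{lccccc}
\toprule
Block & Row & Round & Thread cells & Filler cells & Filler color\\
\midrule
every block & 0 & 0 & $s+1,\ s+3$ & -- & --\\
 & 1 & 1 & $s$ & $s+2$ & 6\\
 & 2 & 1 & $s+2$ & $s$ & 7\\
 & 3 & 2 & $s+1,\ s+3$ & -- & --\\
 & 4 & 3 & $s$ & $s+2$ & $12/13$\\
 & 5 & 3 & $s+2$ & $s$ & 6\\
\midrule
long & 6 & 4 & $s+1,\ s+3$ & -- & --\\
 & 7 & 5 & $s$ & $s+2$ & 7\\
 & 8 & 5 & $s+2$ & $s$ & $14/15$\\
\midrule
short & 6 & 4 & $s'$ & $s'+2$ & 7\\
 & 7 & 4 & $s'+2$ & $s'$ & $14/15$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Short Blocks}
A short block comes with a \emph{sign} $\varepsilon\in\{+1,-1\}$, and we put $s'=s+\varepsilon$. Its eight rows are given in Table~\ref{tab:blocks} and are colored by the same rules. Its output state is $(s',\lambda,(c_1,c_2,c_3,c_0))$.

\subsection{Swapping the Queue}
If $c_2=8$, a short block may be declared \emph{swapping}. Its own cells keep their colors, but its output queue becomes $(c_2,c_1,c_3,c_0)$.

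\subsection{Shifting the Columns}
A short block of sign $+1$, swapping or not, may be declared \emph{shifting}. Let $\gamma\in\Z/3\Z$ satisfy $\lambda(\gamma)=\ast$, and call $\mu=\lambda(\gamma+1)$ the \emph{moving color}. Let $\lambda'$ be obtained from $\lambda$ by exchanging the values at $\gamma$ and $\gamma+1$. Rows 6 and 7 are colored using $\lambda'$ in place of $\lambda$, except that the cells of row 6 that would get color $\mu$ get color 16. The output pattern is $\lambda'$.

\begin{example}
Take $s=1$, $(\lambda(0),\lambda(1),\lambda(2))=(5,4,\ast)$ and $\mathbf c=(8,9,10,11)$. Figure~\ref{fig:block} shows the long block with this input. Replacing its last three rows by the two rows under the line gives a shifting block with moving color 5.
\end{example}

\begin{figure}[ht]
\centering
\small
\setlength{\tabcolsep}{2.6pt}
\begin{tabular}{c|*{24}{c}}
0&5&2&8&2&4&2&5&2&8&2&4&2&5&2&8&2&4&2&5&2&8&2&4&2\\
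1&3&4&3&6&3&9&3&6&3&5&3&6&3&4&3&6&3&9&3&6&3&5&3&6\\
2&2&7&2&5&2&7&2&4&2&7&2&9&2&7&2&5&2&7&2&4&2&7&2&9\\
3&5&3&10&3&4&3&5&3&10&3&4&3&5&3&10&3&4&3&5&3&10&3&4&3\\
4&2&4&2&12&2&11&2&13&2&5&2&12&2&4&2&13&2&11&2&12&2&5&2&13\\
5&3&6&3&5&3&6&3&4&3&6&3&11&3&6&3&5&3&6&3&4&3&6&3&11\\
6&5&2&8&2&4&2&5&2&8&2&4&2&5&2&8&2&4&2&5&2&8&2&4&2\\
7&3&4&3&7&3&9&3&7&3&5&3&7&3&4&3&7&3&9&3&7&3&5&3&7\\
8&2&14&2&5&2&15&2&4&2&14&2&9&2&15&2&5&2&14&2&4&2&15&2&9\\
\hline
6&7&2&16&2&7&2&8&2&7&2&4&2&7&2&16&2&7&2&8&2&7&2&4&2\\
7&8&3&14&3&4&3&15&3&5&3&14&3&8&3&15&3&4&3&14&3&5&3&15&3
\end{tabular}
\caption{Columns $0,\dots,23$ of a long block, and the last two rows of a shifting block. The light cells have been given colors 2 and 3.}\label{fig:block}
\end{figure}

\begin{definition}
A \emph{stack} is a two-way infinite sequence of blocks, occupying all rows in order, in which the output state of each block is the input state of the next and no two shifting blocks are consecutive.
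\end{definition}

Every stack is invariant under translation by $[24,0]$.

\section{Verification}\label{sec:verification}

We now check that every stack, however its blocks are chosen, satisfies the distance constraints.

\begin{lemma}\label{lem:stack}
In every stack, each color class has the following separation:
\[
\begin{array}{l|cccccc}
\text{color}&4,5&6,7&8&9,10,11&12,13,14,15&16\\ \hline
\text{separation}&3&4&5&6&8&12
\end{array}
\]
If no block is swapping, then color $8$ is $6$-separated.
\end{lemma}

The proof occupies the next three subsections. We continue the numbering of the rows of a block into the next block, which therefore begins in row 9 after a long block and in row 8 after a short one. Rows $0,\dots,5$ of that next block depend only on its input state, apart from the choice in $12/13$.

\subsection{\bf The Fillers and Color 16.}
Within a row, cells of color 6 or 7 are 4 columns apart, and cells of any one of the colors $12,\dots,15$ are 8 columns apart. Starting in a long block, color 6 occurs in rows $1,5,10$ and color 7 in rows $2,7,11$. Starting in a short block, the rows are $1,5,9$ and $2,6,10$. All these gaps are at least 4. Colors 12 and 13 occur only in row 4 of each block, and colors 14 and 15 only in the last row, so their rows are at least 8 apart.

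In a shifting block, color 16 occupies one residue class modulo 12 in row 6. Since shifting blocks are not consecutive, two such rows are at least 16 apart.

\subsection{\bf Colors 4 and 5.}
The following lists give the rows of the thread cells of each column, up to and including the first one in the next block:
\[
\begin{array}{c|l}
\multicolumn{2}{c}{\text{long block}}\\
X\bmod4&\text{rows}\\ \hline
s&1,4,7,10\\
s+2&2,5,8,11\\
s+1&0,3,6,9\\
s+3&0,3,6,9
\end{array}
\qquad\qquad
\begin{array}{c|l}
\multicolumn{2}{c}{\text{short block}}\\
X\bmod4&\text{rows}\\ \hline
s&1,4,8\\
s+2&2,5,8\\
s'&0,3,6,9\\
s'+2&0,3,7,10
\end{array}
\]
Hence thread cells in the same column are at least 3 rows apart.

Consider two cells with the same color in $\{4,5\}$ whose rows differ by at most 2. They lie in different columns $X$ and $X'$. If $X\equiv X'\pmod3$, then $|X-X'|\ge3$, as required.

Otherwise their color is the moving color of a shifting block, and they lie on opposite sides of the change of pattern. Row 6 contains no cell of the moving color, so they are $[X,5]$ and $[X',7]$. Then
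\[
X\equiv\gamma+1,\quad X'\equiv\gamma\pmod3,\qquad\qquad X\equiv s+2,\quad X'\equiv s+3\pmod4.
\]
It follows that $X'-X\equiv5\pmod{12}$, and so $|X-X'|\ge5$.

\subsection{\bf Colors 8 to 11.}
Each round has one thread cell in every column of one parity and none in the other columns, and it is colored using a single pattern. Thus its cells with a color in $\{8,\dots,11\}$ lie one in each column of a residue class modulo 6, and they are 6-separated.

It remains to compare different rounds of the same color. Each of the four colors occurs once among rounds $0,\dots,3$ of every block. The following table follows it from there to its occurrence among rounds $0,\dots,3$ of the next block, writing each round as a set of rows.
\[
\begin{array}{c|l|l|l}
&\text{long}&\text{short, not swapping}&\text{short, swapping}\\ \hline
c_0&\{0\},\{6\},\{12\}&\{0\},\{6,7\},\{12,13\}&\{0\},\{6,7\},\{12,13\}\\
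c_1&\{1,2\},\{7,8\},\{13,14\}&\{1,2\},\{8\}&\{1,2\},\{9,10\}\\
c_2&\{3\},\{9\}&\{3\},\{9,10\}&\{3\},\{8\}\\
c_3&\{4,5\},\{10,11\}&\{4,5\},\{11\}&\{4,5\},\{11\}
\end{array}
\]
Successive rounds of a color are at least 5 rows apart, so non-successive ones are at least 10 rows apart. A gap of exactly 5 arises in two ways.

The first is the pair $\{3\},\{8\}$ in a swapping block. Here the color is $c_2=8$, for which separation 5 is all that we claim.

The second is a pair $\{r,r+1\},\{r+6,r+7\}$, in which only rows $r+1$ and $r+6$ are at distance 5. In every such pair in the table, the two rounds use the same pattern; for a shifting block it is $\lambda'$. By Table~\ref{tab:blocks}, the columns of the thread cells in rows $r+1$ and $r+6$ differ by $2$ modulo $4$. So two cells of our color in these rows lie in distinct columns that are congruent modulo 2 and modulo 3, and these columns differ by at least 6. This proves Lemma~\ref{lem:stack}.\qed

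\subsection{\bf The Grid Itself.}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
Use long blocks only, and give the light cells colors 2 and 3 in alternate rows. These two colors are 2-separated, and Lemma~\ref{lem:stack} gives the other distances. The state repeats after two blocks, so we can make the coloring invariant under $[0,18]=(18,18)$ as well as $[24,0]=(24,-24)$.
\end{proof}

\section{Closing the Cylinder}

Theorem~\ref{thm:main} follows from three lemmas. The first provides a stack with any sufficiently tall period. The other two repair the parity defects that may remain.

\subsection{\bf Prescribing the Period.}

\begin{lemma}\label{lem:period}
Let $a$ and $b\ge341$ be integers. There is a stack, or the image of a stack under the reflection $X\mapsto-X$, that is invariant under $[a,b]$ and contains two consecutive long blocks. If $3\mid a$, it does not use color $16$.
\end{lemma}

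\begin{proof}
By reflecting, we may assume that $a\equiv0$ or $2\pmod3$. Translating a block by $a$ columns gives a block of the same kind, with each state $(s,\lambda,\mathbf c)$ replaced by $(s+a,\lambda(\,\cdot-a),\mathbf c)$. We will find a finite sequence of blocks, with $b$ rows in total, whose final state is obtained from its initial state in this way. Its translates by the multiples of $[a,b]$ then form the stack.

\emph{The queue.} Write $\mathsf L$ for a long block, $\mathsf S$ for a short block that is not swapping, and $\mathsf W$ for a swapping one. Start with a queue in which $c_2=8$, and consider four words:
\[
\begin{array}{l|cccc}
\text{word}&\mathsf{LL}&\mathsf{SSL}&\mathsf{SSSS}&\mathsf{WL\,WL\,WSS}\\ \hline
\text{rows}&18&25&32&58\\
\text{short blocks}&0&2&4&5
\end{array}
\]
The first three restore the queue, since $\mathsf S$ rotates it by one place and $\mathsf L$ by two. Both $\mathsf{WL}$ and $\mathsf{WSS}$ send $(c_0,c_1,c_2,c_3)$ to $(c_3,c_0,c_2,c_1)$. This permutation fixes $c_2$ and has order three. Hence all three swaps in the fourth word are allowed, and that word also restores the queue.

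\emph{The height.} Begin with a \emph{head}, which is $\mathsf{SSSS}$ if $a$ is even and $\mathsf{WL\,WL\,WSS}$ if $a$ is odd, and end with $\mathsf{LL}$. At least $341-58-18=265$ rows remain to be filled in between. If their number is odd, insert one $\mathsf{SSL}$. What remains is an even number $2n$ with $n\ge120$. Every integer $n\ge(9-1)(16-1)=120$ equals $9i+16j$ for some $i,j\ge0$, so copies of $\mathsf{LL}$ and $\mathsf{SSSS}$ fill the rest.

\emph{The phase.} The total change of phase is the sum of the signs of the short blocks, and the number of these blocks has the parity of $a$. Give sign $+1$ to all of them except the last block of the head. One of the two choices for that block makes the sum congruent to $a$ modulo 4.

\emph{The pattern.} If $3\mid a$, no shift is needed. If $a\equiv2\pmod3$, declare the first and third blocks of the head to be shifting; both are short and have sign $+1$. The values of the pattern at $(\gamma,\gamma+1,\gamma+2)$ then change as
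\[
(\ast,\mu,\nu)\longrightarrow(\mu,\ast,\nu)\longrightarrow(\mu,\nu,\ast),
\]
so the final pattern is $\lambda(\,\cdot-2)$. No two shifting blocks are consecutive, even after the sequence is repeated.
\end{proof}

\subsection{\bf An Odd Number of Rows.}
When $b$ is odd, colors 2 and 3 cannot alternate all the way around the cylinder. We avoid this by recoloring the light cells of one row in each period.

\begin{lemma}\label{lem:21}
For all integers $a$ and $b\ge341$, the grid has a packing $21$-coloring invariant under $[a,b]$.
\end{lemma}

\begin{proof}
Take the coloring from Lemma~\ref{lem:period}. Translate it so that row $0$ of the plane is row 3 of a long block that follows another long block. For $1\le Y<b$, give the light cells of row $Y$ color 2 if $Y$ is odd and color 3 if $Y$ is even. Along row 0, give the light cells the colors $16,\dots,21$ cyclically. Extend these choices by the period $[a,b]$.

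Colors 2 and 3 are 2-separated. Within row 0, each of the colors $16,\dots,21$ repeats every 12 columns. Row 6 of any shifting block is at least 12 rows away from row 0, because the block containing row 0 and the one before it are long. So colors $16,\dots,21$ are 12-separated, which is enough. Lemma~\ref{lem:stack} covers the other colors.
\end{proof}

\subsection{\bf Non-Bipartite Cylinders.}
When $p+q$ is odd, we delete one diagonal of 1's in each period and close the gap. This shortens distances by at most one, which can only harm the odd colors.

\begin{lemma}\label{lem:28}
If $p+q\ge681$ is odd, the grid has a packing $28$-coloring invariant under $(p,q)$.
\end{lemma}

\begin{proof}
Write $(p,q+1)=[a,b]$, so that $2b-1=p+q$ and $b\ge341$. Take the coloring constructed in the proof of Lemma~\ref{lem:21}. Rows $0,\dots,5$ of the plane are rounds $2,\dots,5$ of a long block. We make two changes there and repeat them with period $[a,b]$.
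\begin{itemize}
\item The cells of color 11 in rows $0,\dots,5$ belong to a single round, so they lie one in each column of a residue class modulo 6. Recolor them alternately with 22 and 23. These colors are then 12-separated.
\item The cells of color 5 in rows $0,1,2$ lie one in each column of a residue class modulo 3. Recolor them cyclically with $24,\dots,28$. These colors are then 15-separated.
\end{itemize}
The result is a packing 28-coloring $f$. We claim that any two cells $u,v$ satisfy
\begin{equation}\label{eq:slack}
d(u,v)\ge c+2\quad\text{if $f(u)=f(v)=c$, $u$ is in a row $<0$, and $v$ is in a row $\ge0$.}
\end{equation}
For even $c$ this holds because $d(u,v)$ is even and exceeds $c$. For $c\ge17$ it holds because these colors occur only in rows congruent to $0,\dots,5$ modulo $b$. For $c=9$ and $c=13$ it follows from Lemma~\ref{lem:stack}. For the other colors, the construction and Table~\ref{tab:blocks} give:
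\[
\begin{array}{l|rrrrr}
c&3&5&7&11&15\\ \hline
\text{the row of $u$ is at most}&-1&-1&-1&-1&-4\\
\text{the row of $v$ is at least}&2&3&4&6&5
\end{array}
\]
In each case the rows differ by at least $(c+3)/2$, which proves~\eqref{eq:slack}.

Now let $R=\{(x,y):0\le x+y\le2b-2\}$. The translates of $R$ by the multiples of $(p,q)$ partition $\Z^2$, so we can define a $(p,q)$-invariant coloring by
\[
h\bigl(v+j(p,q)\bigr)=f(v)\qquad(v\in R,\ j\in\Z).
\]
There is no conflict within one translate, and non-consecutive translates are at distance more than $p+q$. Both boundary diagonals of $R$ consist of cells, so no two vertices of color 1 are adjacent.

Finally, up to translation, two vertices of color $c\ge2$ in consecutive translates are $w-(p,q)$ and $v$, with $w,v\in R$ and $f(w)=f(v)=c$. The vertex $u=w-(p,q+1)$ is a cell in a negative row, it has $f(u)=c$, and it is adjacent to $w-(p,q)$. By~\eqref{eq:slack},
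\[
d\bigl(w-(p,q),v\bigr)\ge d(u,v)-1\ge c+1.
\]
Thus $h$ is a packing coloring.
\end{proof}

\subsection{\bf Proving the Main Theorem.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:lift}, the lower bound holds, and for the upper bounds it suffices to find $(p,q)$-invariant colorings of the grid.

Suppose that $p+q$ is even, and define $a$ and $b\ge350$ by~\eqref{eq:ab}. If $4\mid p+q$, then $b$ is even. Take the coloring from Lemma~\ref{lem:period} and give its light cells colors 2 and 3 in alternate rows. The result is invariant under $[a,b]$, and by Lemma~\ref{lem:stack} it is a packing 16-coloring. This proves (b). If also $3\mid p-q$, then $3\mid a$ and color 16 is not used, which proves (a). Part (c) is Lemma~\ref{lem:21}, and part (d) follows from (c) and Lemma~\ref{lem:28}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Example~\ref{ex:cyl}, we may apply Theorem~\ref{thm:main} to $D(k,t)$ with $(p,q)=(t,k)$, which gives (i). If $t-k\ge700$, we may also use $(t,-k)$. For odd $k$ and $t$, one of $t+k$ and $t-k$ is divisible by 4, so part (b) applies. Part (a) applies to $(t,k)$ if $t\equiv-5k\pmod{12}$, and to $(t,-k)$ if $t\equiv5k\pmod{12}$. This proves (ii).

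For (iii), apply part (a) to $(m,0)$. The coloring obtained is also invariant under $[24,0]=(24,-24)$. If $24\mid m$, it is therefore invariant under $(0,m)$, and Lemma~\ref{lem:lift} applies to the torus.
\end{proof}

\section{Concluding Remarks and Future Work}\label{sec:concl}

We have shown that optimal packing colorings of the square grid are flexible enough to realize a positive proportion of all period vectors. The natural complete statement would be that $\pc(Z_{p,q})=15$ for \emph{every} sufficiently long bipartite cylinder, and we have neither proved nor disproved it. Our two divisibility conditions have separate sources: colors 2 and 3 alternate between rows, while colors 4 and 5 follow columns modulo 3. The second obstacle is the smaller one, since a shifting block uses color 16 on only one cell in twelve of a single row. A 15-color replacement for it would give $\pc(D(1,t))=15$ for all large odd $t$. For non-bipartite cylinders, it would be interesting to know whether the verified SAT methods of~\cite{SH} can establish a lower bound above 15.

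\appendix
\section{Proof of Lemma~\ref{lem:lift}}

\begin{proof}
Paths in $\Z^2/\Lambda$ lift to paths in $\Z^2$, so the distance between two classes is the least distance between their representatives. Hence a $\Lambda$-invariant packing coloring of the grid induces a packing coloring of the quotient.

Conversely, suppose that the quotient has a packing 14-coloring, and pull it back to $\Z^2$. Take two distinct vertices of color $c\le14$. If they lie in different classes, their distance is at least the distance between those classes, which exceeds $c$. If they lie in the same class, they differ by a nonzero element of $\Lambda$, so their distance is at least $15>c$. We obtain a packing 14-coloring of $\Z^2$, contradicting~\cite{SH}.
\end{proof}

\end{document}
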